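\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Bit}{Bit}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\MC}{Cyc}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title[Marked cycle curves over $\Per_m(0)$]{Connectedness and cell decompositions of marked cycle curves over $\Per_m(0)$}
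\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis, Mukundan, Stoll and Tiozzo decomposed into cells the curves of marked $p$-cycles over $\Per_1(0)$ and $\Per_2(0)$, and conjectured that the latter are connected for $p\neq3$. We prove this conjecture and its analogue for every $m$: over each irreducible component of $\Per_m(0)$, the monodromy group of the non-critical $p$-cycles is the full symmetric group, with the single exception $(m,p)=(2,3)$. We deduce a cell decomposition for all $m\ge3$, whose gluing is explicit in terms of the genus of the base and the ramification at its ends, and we give a closed formula for the number of its primitive edges.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal F_m=\Per_m(0)$ be the curve of conjugacy classes of quadratic rational maps with a marked critical point of exact period $m$. A cycle of such a map is \emph{free} if it does not contain the marked critical point. By a \emph{component} $C$ of $\mathcal F_m$ we mean the smooth projective model of an irreducible component. The finitely many points added at infinity are its \emph{ends}.

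\begin{definition}
The \emph{marked cycle curve} $\MC_p(C)$ is the smooth projective model of the curve of pairs $(f,\xi)$, where $f\in C$ and $\xi$ is a free cycle of exact period $p$. We write $\pi:\MC_p(C)\to C$ for the projection. A \emph{primitive root} of period $p$ is a map in $C$ with a cycle of exact period $p$ and multiplier $1$.
\end{definition}

This is the curve of \cite{DMST}, except that for $p=m$ we discard the copy of $C$ on which the critical cycle is marked. The primitive roots are the roots of the primitive hyperbolic components.

Let $\mu$ and $\vp$ be the M\"obius and Euler functions, and let $[\,\cdot\,]$ be $1$ or $0$ according as the enclosed statement is true or false. Put
\[
h_k=\frac12\sum_{j\mid k}\mu(k/j)2^j,\qquad
\tilde\nu_q(j)=[q\mid j]+\sum_{0<i<j,\ q\mid i}2^{j-1-i},\qquad
\nu_q(k)=\sum_{j\mid k}\mu(k/j)\tilde\nu_q(j).
\]
Then $h_k$ counts the hyperbolic components of period $k$ in the Mandelbrot set, and $\nu_q(k)$ counts those in a limb with denominator $q$ \cite[\S1.1]{KR}. For $m\geq2$, the degree of $\pi$ is $N=2h_p/p-[p=m]$ if $p\ge2$, and $N=3$ if $p=1$.

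The main theorem of \cite{DMST} gives a cell decomposition of $\MC_p(\mathcal F_m)$ for $m=1,2$, with edges labelled by primitive components. For $m=2$ it leaves open whether the resulting surface is connected. Our main result answers this question and removes the restriction on $m$.

\begin{theorem}\label{main}
Let $m\geq2$ and $p\geq1$, and let $C$ be a component of $\mathcal F_m$.
\begin{enumerate}
\item[(a)] If $(m,p)\neq(2,3)$, then $\MC_p(C)$ is connected, and the monodromy group of $\pi$ is the symmetric group $S_N$.
\item[(b)] Let $m\ge3$ and $p\geq2$, and let $C$ have genus $g$ and $r$ ends. Then $\MC_p(C)$ has a cell decomposition given by gluing the polygons of Algorithm~\ref{algo}. It has $N$ vertices, one edge for each primitive root of period $p$, and $(2g+r)N$ further edges. It has one face for each vertex and one for each point over an end. The primitive edges alone connect all the vertices.
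\item[(c)] For $m\geq3$ and $p\geq2$, the number of primitive edges, summed over the components of $\mathcal F_m$, is
\[
\Prim_m(p)=\Hyp_m(p)-\sum_{k\mid p,\ 1<k<p}\vp(p/k)\Hyp_m(k)-\vp(p)\bigl(h_m-\nu_p(m)\bigr),
\]
where
\[
\Hyp_m(k)=\frac56h_mh_k-\frac12\sum_{q=2}^m\vp(q)\nu_q(m)\nu_q(k)-[k=m]\Bit(m).
\]
\end{enumerate}
\end{theorem}

Here $\Bit(m)$ is the number of maps in $\mathcal F_m$ whose two critical points lie in one cycle. It is given in closed form in \cite[Theorem 1.2]{KR}, and equals $2,6,20$ for $m=3,4,5$. For $(m,p)=(2,2)$ there is no free cycle, and (a) is vacuous.

\subsection{Consequences and scope}
The case $m=2$ of (a) is the conjecture at the end of \cite[Section 4]{DMST}. The exception is necessary, because $\MC_3(\mathcal F_2)$ is disconnected \cite{DMST}. We also determine the Galois group of the periodic points themselves (Corollary~\ref{wreath}). In particular, the dynatomic curves of free points over each component are irreducible, with the same exception.

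The input of Algorithm~\ref{algo} is numerical: the genus of $C$, the local degrees of $\pi$ over the ends, and the number of primitive roots. We give no closed formula for the first two. Also, unlike the decompositions of \cite{DMST}, ours depends on a choice of arcs in $C$ and is not read off from external angles. We neither use nor prove that $\mathcal F_m$ itself is irreducible.

\subsection{History}
For $m=1$, irreducibility and the Galois groups are due to Bousch \cite{Bousch}; see also \cite{LS,Morton,BT}. Over $\Per_2(0)$, Krumm and Lacy \cite{KL} determined the dynatomic Galois groups in periods $3$ and $4$. The numbers $\Hyp_m(k)$ count hyperbolic components and were first computed by Kiwi and Rees \cite{KR}. We rederive them because we need them on each component.

We prove (a) by summing residues, in the manner of the Euler--Jacobi formula. The numerators are multilinear in the points of a cycle, like the basis used by Bousch, and Lemma~\ref{identity} is a variant of the product identities behind the dynamical units of \cite{MS}. The main difficulty is that satellite bifurcations give these sums poles. We also use the rescaling limits and the boundedness theorem of Epstein \cite{Ep}, and the transversality method of Thurston, Epstein \cite{Ep2} and Levin \cite{Levin}. The passage from (a) to (b) adapts braid moves from the theory of Hurwitz spaces \cite{GHS,KK}.

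\section{Setup}\label{S:setup}

\subsection{Coordinates}
A quadratic rational map with a marked critical point that is not fixed is conjugate to
\[
f(x)=b+\frac1{x^2-a},\qquad (a,b)\in\C^2 .
\]
The marked critical point is $\infty$, with $f(\infty)=b$, and the other critical point is $0$. The pair $(a,b)$ is unique up to $(a,b)\mapsto(\omega^2a,\omega b)$ with $\omega^3=1$. Let $\cP_m\subset\C^2$ be the curve on which $\infty$ has exact period $m$. It is closed, since superattracting cycles do not bifurcate. Its quotient by the cube roots of unity is $\mathcal F_m$, and the action is free for $m\geq3$. Put $\gamma=b^2-a$, so that $\cP_2=\{\gamma=0\}$.

Fix $m\geq2$, $p\geq1$ and an irreducible component $\cP$ of $\cP_m$ over $C$. Let $\K$ be the Galois extension of $\C(\cP)$ generated by the fixed points of $f^p$, and let $B$ be the compact Riemann surface with function field $\K$. Let $B^\circ\subset B$ be the preimage of $\cP$. The other points of $B$ are its \emph{ends}. For an end $e$ put $|\cdot|_e=\exp(-\ord_e)$; we usually omit the subscript. For $\phi\in\K^*$ put
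\begin{equation}\label{norm}
\nm{\phi}=\sum_{e}\log|\phi|_e=\#\{\text{zeros of $\phi$ in }B^\circ\}-\#\{\text{poles of $\phi$ in }B^\circ\},
\end{equation}
where zeros and poles are counted with multiplicity.

From now on, periodic points are fixed points of $f^p$, regarded as functions on $B$. We write $w_i=f^i(w)$. A superattracting fixed point of $f^p$ is simple, so a free periodic point never meets the critical cycle over $B^\circ$. It is therefore holomorphic and nowhere equal to $b$ on $B^\circ$. For a free fixed point $w$ of $f^k$ put
\[
\Pi_k(w)=\prod_{i=0}^{k-1}w_i,\qquad Z_k(w)=\prod_{i=0}^{k-1}(w_i-b),\qquad \lambda_k(w)=(f^k)'(w).
\]
Since $f'(x)=-2x(f(x)-b)^2$, we have
\begin{equation}\label{mult}
\lambda_k(w)=(-2)^k\,\Pi_k(w)Z_k(w)^2,\qquad \nm{Z_k(w)}=0.
\end{equation}
The multiplier of a cycle $u$ is denoted by $\lambda_u$. We lift $f$ to
\[
F(X,Y)=\bigl(b(X^2-aY^2)+Y^2,\ X^2-aY^2\bigr).
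\]

\begin{lemma}\label{identity}
For free fixed points $v,w$ of $f^k$,
\[
(-1)^kZ_k(v)Z_k(w)\prod_{i=0}^{k-1}(v_i+w_i)=1+[v=w](\lambda_k(w)-1).
\]
If $v$ is any fixed point of $f^k$ and $v_i=[X_i:Y_i]$, then $Z_k(w)\prod_{i=0}^{k-1}(X_i+w_iY_i)$ is the same for all free fixed points $w\neq v$.
\end{lemma}

\begin{proof}
The case $v=w$ is \eqref{mult}. For $v\ne w$, use
\[
\det\bigl(F(X,Y),F(x,1)\bigr)=-(X-xY)(X+xY).
\]
Write $F(X_i,Y_i)=c_i(X_{i+1},Y_{i+1})$, with indices modulo $k$. Multiplying over $i$ and cancelling the factors $X_i-w_iY_i$ gives $Z_k(w)\prod(X_i+w_iY_i)=(-1)^k\prod c_i$. If $v$ is free and $Y_i=1$, then $\prod c_i=1/Z_k(v)$.
\end{proof}

\subsection{The ends}
The next lemma is a non-archimedean form of the rescaling limit of \cite{Ep}; compare \cite{Kiwi}.

\begin{lemma}\label{ends}
At each end, $|b|>1$. There is an integer $2\le q\le m$, the \emph{type} of the end, with the following properties.
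\begin{enumerate}
\item[(a)] If $q=2$ then $|\gamma|\le|b|^{-1}$, and if $q\geq3$ then $|\gamma|=|b|^{1/2}$. In particular $|a|=|b|^2$.
\item[(b)] Every periodic point satisfies $|w|\geq|b|$.
\item[(c)] For $j\ge1$ we have $|f^j(0)|=|b|$. Moreover, $|f^j(0)-b|$ equals $|b|$ if $q\mid j$, equals $|b|^{-2}$ if $q\mid j-1$, and equals $|b|^{-1/2}$ otherwise.
\item[(d)] One fixed point has $|\lambda|=|b|^3$. For the other two, $|w-b|=|b|^{-1/2}$, the value $\lambda(e)$ is a primitive $q$th root of unity, and $|\lambda^q-1|=|b|^{-3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the completed algebraic closure of the completion of $\K$ at $e$, whose residue field is $\C$. A bar denotes a residue, and $o$ denotes any quantity with $|o|<1$.

In the coordinate $z=x-b$ the map is $z\mapsto1/(z^2+2bz+\gamma)$. At an end, $\max(|b|,|\gamma|)>1$. If $|\gamma|^2>|b|$, then the disc $|z|\le1/|\gamma|$ maps into itself and contains $f(\infty)$, so $\infty$ is not periodic. Hence $|b|>1$ and $|\gamma|^2\leq|b|$. Put $s=\sqrt{2b}$, $\e=s^{-3}$, $\hat\gamma=\gamma/s$, $t=sz$ and $V=1/(\e t)$. Then
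\[
f(t)=\frac1{\e t^2+t+\hat\gamma},\qquad x=b\Bigl(1+\frac2V\Bigr).
\]
On $|t|\le1$, the map $f$ reduces to $M(t)=1/(t+\gamma_0)$, where $\gamma_0$ is the residue of $\hat\gamma$. Since $f^m(\infty)=\infty$, the point $\infty$ has some period $2\le q\le m$ under $M$. The map $M^q$ fixes $\infty$, $0$ and a fixed point of $M$, so $M$ has order $q$.

On $|t|<1$ the function $1/f^{q-1}(t)$ is a power series with integral coefficients, reducing to $1/M^{-1}(t)=t/(1-\gamma_0t)$. Write its constant term as $c\e$, so that $|c\e|<1$. Suppose that $|V|<|\e|^{-1}$ and $|1+V|\geq1$. Then $f$ sends this point to $t=(1+o)\e V^2/(1+V)$. So in the coordinate $V$,
\begin{equation}\label{return}
f^q(V)=c+(1+o)\frac{V^2}{1+V}.
\end{equation}
If $|c|>1$, the $j$th iterate of the critical point $V=0$ under $f^q$ is $jc(1+o)$, which is never $0$. Hence $|c|\le1$. Away from the residue classes $-1$ and $\infty$, the map $f^q$ therefore reduces to
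\[
R(V)=\bar c+\frac{V^2}{1+V}=V+\bar c-1+\frac1{1+V}.
\]

The critical points of $R$ are $0$ and $-2$. The orbit of $0$ is finite, because it either reaches the pole $-1$ or follows the critical cycle of $f$. Each attracting petal at the parabolic point $\infty$ attracts a critical point with infinite orbit. Hence $-2$ has infinite orbit and there is only one petal, so $\bar c\neq1$.

A point with $|x|<|b|$ has $\bar V=-2$, so it is not periodic. This proves (b). The forward images of $-2$ under $R$ avoid $\{\infty,-1,0,-2\}$. So the $t$-coordinate of the $j$th image of $x=0$ has absolute value $|\e|^{-1}$, $|\e|$ or $1$ in the three cases of (c), and (c) follows. We have $q=2$ exactly when $\gamma_0=0$, and in that case $\hat\gamma=c\e$. This proves (a).

One fixed point is $t=-(1+o)/\e$, with $|\lambda|=|\e|^{-2}$. The other two reduce to the two fixed points of $M$, whose multipliers have order $q$. Compare $f$ with the M\"obius map $L(t)=1/\bigl(\hat\gamma+t/(1-\e t)\bigr)$. On $|t|\le1$ the functions $1/f$ and $1/L$ agree modulo $\e^2$. Hence so do the multipliers of $f$ and $L$ at these fixed points, and $1/L^{q-1}(0)=c\e+O(\e^2)$. Since $L(1/\e)=0$, the map $L^q$ moves the point $1/t=\e$ by chordal distance $|(c-1)\e|=|\e|$. That point and the two fixed points of $L$ lie in distinct residue classes. So the distance equals $|\lambda_L^q-1|$, where $\lambda_L$ is either multiplier of $L$. This proves (d).
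\end{proof}

Put $D=\nm b>0$, and let $D_q$ be the contribution of the ends of type $q$ to this sum. If $m\geq3$ then $\nm\gamma=0$, so Lemma~\ref{ends}(a) gives
\begin{equation}\label{types}
0<D_2<D\qquad(m\geq3).
\end{equation}
Since $D>0$, the function $b$ has a zero in $B^\circ$. There both critical points lie in one cycle, and all free cycles repel. Consequently the fixed points of $f^p$ are distinct as functions on $B$.

\subsection{Collisions}
Two cycles \emph{collide} at $\beta\in B^\circ$ if their values at $\beta$ meet. Only one critical point can be attracted to a parabolic cycle. So at $\beta$ there is at most one parabolic cycle, and it has one cycle of petals. If it has period $k$ and its multiplier has order $n$, then its points are fixed points of multiplicity $n+1$ for every iterate of $f^{kn}$. Hence at most one collision occurs at $\beta$, and it is of one of two kinds.
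\begin{itemize}
\item In a \emph{primitive} collision ($n=1$), two cycles of period $k$ meet.
\item In a \emph{satellite} collision ($n\geq2$), a cycle of period $kn$ meets a cycle of period $k$, whose $k$ points remain distinct.
\end{itemize}

We use the following contraction principle \cite{Ep2,Levin}. Let $f$ be a rational map of degree at least $2$ that is not a Latt\`es map. Let $Q\neq0$ be a meromorphic quadratic differential whose poles are simple, except possibly for a double pole at an indifferent fixed point. Then $f_*Q\neq Q$.

\begin{lemma}\label{local}
At a primitive collision, the local monodromy over $\cP$ exchanges the two cycles and fixes all other periodic points. There $\lambda-1$ is a local coordinate on the curve of marked cycles. At a satellite collision of a $p$-cycle with a fixed point, the local monodromy permutes the $p$ points cyclically and fixes all other periodic points.
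\end{lemma}

\begin{proof}
Let $w$ be a parabolic point, of period $k$. Consider a Zariski tangent vector at $(a,b,w)$ to the scheme $\mathcal Y$ defined by $f^m(\infty)=\infty$ and $f^k(w)=w$. Let $A$ be the union of the critical and parabolic cycles, and let $A'=A\cup\{f(0)\}$. Then $|A|\geq3$, and $f(0)\notin A$ because $0$ has infinite orbit.

The tangent vector gives a variation $\dot f$ and a velocity $\theta(y)$ at each $y\in A'$. Extend $\theta$ to a holomorphic vector field near $A'$, and put $\hat\theta=(\theta\circ f-\dot f)/f'$. This field is holomorphic near $f^{-1}(A')$ and agrees with $\theta$ on $A$. At $\infty$ both vanish, since $\dot f=\dot b+O(x^{-4})$.

Write $\langle Q,\theta\rangle$ for the sum of the residues of $Q\theta$ on $A'$. The residues of the global form $Q\dot f/f'$ sum to zero. So whenever $Q$ has at most simple poles, all in $A$,
\begin{equation}\label{pair}
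\langle Q-f_*Q,\theta\rangle=0.
\end{equation}

Suppose that $\theta$ is the restriction of a global holomorphic field. Then $\hat\theta$ is global too, so $\hat\theta=\theta$, that is, $\dot f=\theta\circ f-f'\theta$. Since $\dot f$ is even, $\theta=cx\,\partial_x$. Comparing with $\dot f=\dot b+\dot a/(x^2-a)^2$ gives $c=0$. Thus the tangent space embeds in the dual of the space $\mathcal Q$ of quadratic differentials with at most simple poles, all in $A'$.

By the contraction principle, the differentials $Q-f_*Q$ in \eqref{pair} form a hyperplane in $\mathcal Q$. So $\mathcal Y$ is a smooth curve at our point. In the primitive case its tangent line is spanned by $\partial_w$. Since $(f^k)''(w)\neq0$, the projection to $\cP$ has local degree $2$ and $\lambda-1$ has a simple zero.

In the satellite case $k=1$. If $\dot\lambda=0$, then $\hat\theta$ and $\theta$ agree to first order at $w$, so \eqref{pair} also holds when $Q$ has a double pole at $w$. The double poles of $Q$ and $f_*Q$ cancel, and the differences now fill $\mathcal Q$. So the tangent vector is zero. Hence the multiplier $\lambda$ of $w$ is a local coordinate on $\cP$. The function $(f^p(x)-x)/(x-w)$ equals $\lambda^p-1$ at $x=w$. Its zero set is therefore smooth, and it has local degree $p$ over $\cP$.

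In both cases the other periodic points are locally holomorphic functions on $\cP$.
\end{proof}

\subsection{Multipliers}
Epstein \cite{Ep} proved that a hyperbolic component of quadratic rational maps with two distinct attracting cycles, neither of them a fixed point, has compact closure in moduli space.

\begin{lemma}\label{repel}
Let $u$ be a free cycle of period $k\geq2$. Then $\nm{\lambda_u}=\sum_i\nm{u_i}\geq kD$, and the value of $\lambda_u$ at each end lies outside the closed unit disc. Hence $\nm{\lambda_u-\zeta}=\nm{\lambda_u}$ for every root of unity $\zeta$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{mult} and Lemma~\ref{ends}(b). In particular $\lambda_u$ is not constant. If its value at an end were in the closed unit disc, then $u$ would be attracting along a path tending to that end. This path lies in a single hyperbolic component, and it is unbounded in moduli space by Lemma~\ref{ends}(d). That contradicts Epstein's theorem.
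\end{proof}

\begin{lemma}\label{degsum}
Let $k\geq2$ divide $p$. Summing over all points $w\neq\infty$ of exact period $k$, free or not,
\[
\sum_w\nm w=\sum_qD_q\Bigl(\frac52h_k-\frac32\nu_q(k)\Bigr).
\]
\end{lemma}

\begin{proof}
Put $(X_j,Y_j)=F^j(0,1)$. For $j\mid k$, the form $\det(F^j(X,Y),(X,Y))$ equals $Y^{[m\mid j]}\prod(X-wY)$ times a holomorphic function without zeros on $B^\circ$. Here $w$ runs over the finite fixed points of $f^j$. Evaluating at $(0,1)$ shows that the sum of $\nm w$ over these points is $\nm{X_j}$.

We have $Y_j=Y_{j-1}^2/(f^j(0)-b)$, and $\tilde\nu_q(j)-2\tilde\nu_q(j-1)=[q\mid j]-[q\mid j-1]$ for $j\geq2$. By Lemma~\ref{ends}(c) and induction, at an end of type $q$,
\[
\log_{|b|}|Y_j|=\frac54\,2^j-\frac12-\frac32\tilde\nu_q(j),\qquad |X_j|=|b|\,|Y_j|\qquad(j\geq1).
\]
M\"obius inversion gives the result.
\end{proof}

\begin{corollary}\label{kappa}
Let $u$ be a free cycle of period $k\geq2$, and put $\kappa=\nm{\lambda_u}/(kD)$. Suppose that $m=2$, or that the Galois group of $\K$ over $\C(\cP)$ is transitive on the free $k$-cycles. Then $\kappa<5/4$ if $k=2$, $\kappa\le4/3$ if $k=3$, and $\kappa<4/3$ if $k\geq4$.
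\end{corollary}

\begin{proof}
Let $m=2$. If $|x|>|b|$, then $|f^2(x)|=|x|^2/|b|>|x|$. So $|u_i|=|b|$ at every end, and $\kappa=1$.

Let $m\geq3$. Then all free $k$-cycles have the same $\kappa$. We have $\nu_q(k)\geq1$ for $q\le k$, because the doubling orbit of $1/(2^k-1)$ meets the interval $[1/(2^q-1),2/(2^q-1)]$ of angles of the $1/q$-limb. If $k\neq m$, then Lemma~\ref{degsum} and \eqref{types} give $\kappa<5/4$. If $k=m$, then every type is at most $k$, and each of the $k-1$ finite points of the critical cycle has $\nm w\geq D$. So
\[
\kappa\le\frac{\frac52h_k-\frac32-(k-1)}{2h_k-k}=\frac54+\frac{k-2}{4(2h_k-k)} .
\]
This equals $4/3$ for $k=3$ and is smaller for $k\geq4$.
\end{proof}

\section{The connectedness of marked cycle curves}\label{S:conn}

Let $\Gamma_p$ be the graph whose vertices are the free cycles of period $p$, two being adjacent if they collide somewhere in $B^\circ$.

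\begin{proposition}\label{graph}
If $(m,p)\neq(2,3)$, then $\Gamma_p$ is connected.
\end{proposition}

By Lemma~\ref{local}, each edge of $\Gamma_p$ is a transposition in the Galois group. So the proposition implies that the monodromy group over $\cP$, and hence over $C$, is $S_N$. This is Theorem~\ref{main}(a).

We prove the proposition by induction on $p$. A fixed point has $\nm{w-b}=0$, so by Lemma~\ref{ends}(d) it has $|\lambda|=|b|^3$ at some end, and $\nm{\lambda-1}>0$. Thus none of the three vertices of $\Gamma_1$ is isolated, and $\Gamma_1$ is connected. The graph $\Gamma_2$ has at most one vertex.

Now let $p\geq3$, and suppose that $\Gamma_p$ is disconnected. Colour its vertices with two colours, using both, so that adjacent vertices have the same colour.

\subsection{Residue sums}
Let $h$ be a polynomial over $\K$ in the variables $x_i$, $i\in\Z/p$, that is \emph{multilinear}: of degree at most $1$ in each variable. Write $h(w)=h(w_0,\dots,w_{p-1})$. For a union $S$ of free cycles put
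\[
T_S(h)=\sum_{w\in S}\frac{Z_p(w)^2\,h(w)}{\lambda_p(w)-1}\in\K .
\]

\begin{lemma}\label{trace}
\leavevmode
\begin{enumerate}
\item[(a)] If $S$ contains no fixed point of $f$, then $|T_S(h)|\le\max_{w\in S}|h(w)/\Pi_p(w)|$ at each end. In particular, $|T_S(h)|\le|b|^{j-p}$ if $h$ is a monomial of degree $j$.
\item[(b)] If the coefficients of $h$ are holomorphic on $B^\circ$, then $T_S(h)$ is holomorphic at each $\beta\in B^\circ$ where no cycle in $S$ collides with a cycle outside $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{repel} gives $|\lambda_p(w)-1|=|\lambda_p(w)|$, so (a) follows from \eqref{mult} and Lemma~\ref{ends}(b). For (b), regard $Z_p^2h$ as a rational function of $x$. Near $\beta$, the sum $T_S(h)$ is the integral of $Z_p^2h\,dx/\bigl(2\pi i(f^p(x)-x)\bigr)$ over fixed small circles around the values $w(\beta)$, $w\in S$.
\end{proof}

\subsection{Extending the colouring}
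Let $\ell$ be the smallest prime factor of $p$. Every divisor of $p$ that does not divide $p/\ell$ is a multiple of $\ell$.

\begin{lemma}\label{extend}
The colouring extends to all free cycles whose period divides $p$ but not $p/\ell$, in such a way that coloured cycles which collide have the same colour.
\end{lemma}

\begin{proof}
We treat these periods in decreasing order. Let $k<p$ be the next one, and put $n=p/k$. Then $n$ is prime to $\ell$, so $n$ is odd and $n\geq3$. All proper multiples of $k$ that divide $p$ have already been treated.

Let $u=(u_0,\dots,u_{k-1})$ be a free $k$-cycle, and let $S$ be the union of the cycles that have so far received one of the two colours. Suppose that $u$ collides with a cycle in $S$ at $\beta_0$. Put
\[
A_S=\sum_\beta\ord_\beta(\lambda_u^n-1),
\]
where $\beta$ runs over the points at which $u$ collides with a cycle in $S$. We claim that
\begin{equation}\label{half}
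A_S>\tfrac12(n-1)\nm{\lambda_u}.
\end{equation}

\emph{Step 1: a polynomial that isolates $u$.}
For a prime $r\mid k$, let $k_r$ be the largest divisor of $p$ whose $r$-adic valuation is less than that of $k$. Let $\mathcal R$ be the set of primes $r\mid k$ with $k_r\nmid k$, and put $\omega=|\mathcal R|$. Then $\ell\in\mathcal R$ and $k\geq(\omega+1)!$. An untreated period that does not divide $k$ is not a multiple of $k$, so it divides $k_r$ for some $r\in\mathcal R$.

Choose disjoint pairs $\{i_r,i_r+k_r\}\subset\Z/p$, for $r\in\mathcal R$, avoiding $\{0,\dots,k-1\}$. They can be chosen one at a time, because $2(k+2(\omega-1))<3k\le p$. Put
\[
h'=\prod_{r\in\mathcal R}(x_{i_r}-x_{i_r+k_r}).
\]
The values of $h'(u_0),\dots,h'(u_{k-1})$ at $\beta_0$ are nonzero, since $k\nmid k_r$. We arrange that they are not all equal. For $\omega=1$ this holds because they sum to zero. For $\omega\geq2$, if they are all equal, we multiply $h'$ by an unused variable $x_i$ with $i\notin\{0,\dots,k-1\}$. Thus $\deg h'\le s$, where $s=1$ if $\omega=1$ and $s=\omega+1$ otherwise.

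Choose $c_j\in\C$ with $\sum c_j=0$ such that $\sum c_jh'(u_j)$ does not vanish at $\beta_0$. Define the multilinear polynomial
\[
h=h'\cdot\sum_{j=0}^{k-1}c_j\prod_{i=0}^{k-1}(x_i+u_{i+j}).
\]
By Lemma~\ref{identity}, the second factor vanishes at the free fixed points of $f^k$ outside $u$. So $h$ vanishes on every uncoloured free cycle other than $u$. The same lemma gives
\[
T_u(h)=(-1)^kZ_k(u_0)^{2n-2}\,\frac{\lambda_u-1}{\lambda_u^n-1}\sum_jc_jh'(u_j).
\]

\emph{Step 2: zeros and poles.}
Suppose that a cycle in $S$ collides at $\beta$ with a cycle $v$ outside $S$. Then $v$ is uncoloured, and $T_S(h)+T_v(h)$ is holomorphic at $\beta$ by Lemma~\ref{trace}(b). Hence $T_S(h)$ has at most $A_S$ poles in $B^\circ$. It has a pole at $\beta_0$, so it is not zero.

At each end, Lemma~\ref{ends}(b) gives $|w_i+u_{i+j}|/|w_i|\le|u_{i+j}|/|b|$. By Lemma~\ref{trace}(a),
\[
|T_S(h)|\le|\Pi_k(u_0)|\,|b|^{s-p}.
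\]
Summing over the ends and using \eqref{norm}, we get $A_S\geq(p-s)D-\nm{\lambda_u}$. With $\kappa=\nm{\lambda_u}/(kD)$, the claim \eqref{half} therefore follows from
\begin{equation}\label{need}
(n+1)\kappa<2n-\frac{2s}{k}.
\end{equation}

Corollary~\ref{kappa} applies, by the induction on $p$. We always have $s\le k/2$. So for $n\geq5$, the bound $\kappa\le4/3$ gives \eqref{need}. If $n=3$, then $\ell=2$, the period $k$ is even, and $3\notin\mathcal R$. For $k=2$, \eqref{need} reads $\kappa<5/4$. For $k\geq4$ we have $s\le k/3$, because $\omega\geq2$ forces $k\geq10\cdot7^{\omega-2}$. Then \eqref{need} follows from $\kappa<4/3$. This proves \eqref{half}.

\emph{Step 3: the colour of $u$.}
By Lemma~\ref{repel}, the function $(\lambda_u^n-1)/(\lambda_u-1)$ has $(n-1)\nm{\lambda_u}>0$ zeros in $B^\circ$. At each of them, $u$ collides with exactly one coloured cycle. By \eqref{half}, only one colour occurs in these collisions. We give $u$ that colour.

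Finally, suppose that $u$ collides with another $k$-cycle $u'$. By Lemma~\ref{local}, some Galois automorphism exchanges $u$ and $u'$ and fixes all other periodic points. It preserves the relation of colliding somewhere in $B^\circ$. So $u$ and $u'$ collide with the same longer cycles, and they receive the same colour.
\end{proof}

\subsection{The smallest prime}

\begin{lemma}\label{ratio}
For any two free points $w,w'$ of period $p$, the ratio $Z_p(w)/Z_p(w')$ is constant.
\end{lemma}

\begin{proof}
Put $k=p/\ell$, and let $S$ be one colour class of the extended colouring. If $h$ has holomorphic coefficients and vanishes at the free fixed points of $f^k$, then $T_S(h)$ is holomorphic on $B^\circ$, as in Step 2 above.

Substitute $x_i=y_{i\bmod k}$. This maps the multilinear polynomials onto the space $\mathcal W$ of polynomials of degree at most $\ell$ in each of $y_0,\dots,y_{k-1}$. The kernel is spanned by differences of monomials of degree less than $p$. For such a difference $h$, the function $T_S(h)$ is holomorphic on $B^\circ$ and vanishes at the ends, so it is zero. Thus $T_S$ descends to a $\K$-linear form on $\mathcal W$.

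For $j\in\Z/k$ put
\[
\rho_j=(y_j^2-a)(y_{j+1}-b)-1=y_j^2y_{j+1}-by_j^2-ay_{j+1}+ab-1 .
\]
Let $J\subset\mathcal W$ be the span of those products $y^\alpha\rho_j$, with $y^\alpha$ a monomial, that lie in $\mathcal W$. Each $T_S(y^\alpha\rho_j)$ is holomorphic on $B^\circ$. By Lemma~\ref{trace}(a), its absolute value at each end is at most $|b|^{|\alpha|+3-p}$. So it is zero if $|\alpha|<p-3$. For each $j$ there is exactly one $\alpha$ with $|\alpha|=p-3$, and for it we get a constant $\theta\in\C$. This constant does not depend on $j$, because $f(S)=S$. Therefore
\begin{equation}\label{top}
T_S(h)=\theta\cdot\Bigl(\text{the coefficient of }\prod y_j^\ell\text{ in }h\Bigr)\qquad(h\in J).
\end{equation}

Identify $\mathcal W$ with the space of sections of $\mathcal O(\ell,\dots,\ell)$ on $(\mathbb P^1_\K)^k$. The homogenized $\rho_j$ cut out the fixed point scheme of $f^k$, which is finite and reduced. So their Koszul complex is a resolution. After twisting by $\mathcal O(\ell,\dots,\ell)$, its terms are sums of line bundles of degree at least $\ell-3\geq-1$ on each factor. These have no higher cohomology. Hence $J$ consists of all the sections that vanish at every fixed point of $f^k$.

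Put $h_w=Z_p(w)\prod_{i\in\Z/p}(x_i+w_i)$. By the second part of Lemma~\ref{identity}, the image of $h_w-h_{w'}$ lies in $J$. By the first part,
\[
(-1)^pT_S(h_w)=[w\in S]\,Z_p(w)+\sum_{v\in S}\frac{Z_p(v)}{\lambda_p(v)-1}.
\]
So \eqref{top} shows that $\bigl([w\in S]-(-1)^p\theta\bigr)Z_p(w)$ is the same for all free $w$ of period $p$. Both colours occur in period $p$, so this common value is not zero. The lemma follows.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition~\ref{graph}]
By Lemma~\ref{ratio}, at each end $|Z_p(w)|$ is the same for all free $w$ of period $p$. We show that this is impossible.

Fix an end, and work over the field used in Lemma~\ref{ends}. The map $f$ sends the disc $U=\{|x+b|<|b|\}$ isomorphically onto $\Omega=\{|x-b|>|b|^{-2}\}\cup\{\infty\}$, which contains $U$. Let $\phi:\Omega\to U$ be its inverse. Then $-\phi$ is the other inverse branch. The image under $\phi$ of the set $\{|x-b|=|b|\}$ has diameter at most $|b|^{-2}$. Recall that an analytic self-map of $U$ whose image has diameter less than $|b|$ is a contraction, so it has a fixed point.

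\emph{The case $m=2$, $p\geq4$.} On $-\phi(U)$ we have $x-b=-(1+o)/(4b^2)$. So $f$ has an analytic inverse branch there, namely
\[
\psi(x)=\bigl(b^2+1/(x-b)\bigr)^{1/2}=(1+o)\sqrt{-3}\,b .
\]
The map $\phi^{p-2}\circ\psi\circ(-\phi)$ has a fixed point $w\in U$. It is free, it has exact period $p$, and $|Z_p(w)|=|b|^{p-2}|b|\,|b|^{-2}=|b|^{p-3}$. Hence every free point of period $p$ has $|Z_p|=|b|^{p-3}>1$ at every end. This contradicts $\nm{Z_p}=0$.

\emph{The case $m\geq3$.} By \eqref{types} we may choose an end of type $q\geq3$. There $|\gamma|=|b|^{1/2}$. For $x\in-\phi(U)$ we have $|(x-b)(x+b)+\gamma|=|b|^{-1}$ and $|x+b|=|b|$, so $|x-b|=|b|^{-1/2}$. Therefore $\phi^{p-1}\circ(-\phi)$ is defined on $U$ and has a fixed point $w$. It is free, it has exact period $p$, and $|Z_p(w)|=|b|^{p-3/2}$.

As $\Gamma_p$ is disconnected, there is a free point $v$ in another $p$-cycle, and $|Z_p(v)|=|b|^{p-3/2}$. Put $z_i=v_i-b$. Each index $i$ is of one of three kinds.
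\begin{enumerate}
\item $v_i\in U$, so that $|z_i|=|b|$.
\item $|z_i|\le|b|^{-1/2}$.
\item $|z_i|>|b|^{-1/2}$ and $|z_i+2b|\geq|b|$. Then $|z_{i+1}|=|z_i(z_i+2b)|^{-1}$, so $i+1$ is of the second kind and $|z_iz_{i+1}|\le|b|^{-1}$.
\end{enumerate}
One index of the third kind, or two of the second, would give $|Z_p(v)|\le|b|^{p-3}$. So exactly one index is of the second kind, and all others are of the first. Replacing $v$ by an iterate, we may assume that this index is the same for $v$ and $w$. Then $|v_i+w_i|=|b|$ for all $i$. Lemma~\ref{identity} gives $|b|^{3p-3}=1$, a contradiction.
\end{proof}

\begin{corollary}\label{wreath}
Take a finite set of periods, not containing $3$ if $m=2$. The Galois group over $\C(\cP)$ of the free points with these periods consists of all permutations that commute with $f$. That is, it is the product of the corresponding groups $(\Z/p)\wr S_N$.
\end{corollary}

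\begin{proof}
Let $p\geq2$. Let $\lambda$ run over the three fixed point multipliers, and $\zeta$ over the primitive $p$th roots of unity. Lemma~\ref{ends}(d) gives
\begin{equation}\label{fixedsat}
\sum_{\lambda,\zeta}\nm{\lambda-\zeta}=3\vp(p)D-3D_p .
\end{equation}
By \eqref{types}, this is positive unless $m=p=2$, in which case $N=0$. So some $p$-cycle collides with a fixed point. By Lemma~\ref{local} and Proposition~\ref{graph}, the local monodromies at this collision and at the primitive collisions of period $p$ generate $(\Z/p)\wr S_N$. For $p=1$ the primitive collisions suffice. All these elements fix the points of the other periods.
\end{proof}

\section{The cell complex structure}\label{S:cells}

Let $m\geq3$ and $p\geq2$. Let $C$ have genus $g$, ends $e_1,\dots,e_r$, and $P$ primitive roots of period $p$. By Section~\ref{S:setup}, $\pi$ is branched only over these points, and the monodromy at each root is a transposition. If $N=2$ then $P\geq1$, by Proposition~\ref{graph}. Lemma~\ref{many} below, which does not depend on this section, shows that
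\begin{equation}\label{enough}
P\geq3N-4\qquad\text{if }N\geq3 .
\end{equation}

\subsection{The algorithm}
We multiply permutations from left to right.

\begin{algorithm}\label{algo}
Choose any $\sigma_1,\dots,\sigma_r\in S_N$ such that the cycle lengths of $\sigma_j$ are the local degrees of $\pi$ over $e_j$.
\begin{enumerate}
\item Make a list of transpositions $t_1,\dots,t_P$. If $N\geq3$, start with a shortest factorization of $(\sigma_1\cdots\sigma_r)^{-1}$. Continue with
\[
(1\,2),(1\,2),(2\,3),(2\,3),\dots,(N-1\ N),(N-1\ N),
\]
and fill the remaining places with $(1\,2)$. If $N=2$, every $t_s$ is $(1\,2)$. If $N=1$, the list is empty.
\item Take vertices $1,\dots,N$. At each vertex attach $2g$ oriented loops, labelled $\alpha_1,\alpha_1',\dots,\alpha_g,\alpha_g'$. For each $i$ and $j$, draw an edge labelled $\delta_j$ from $i$ to $\sigma_j(i)$. For each $s$, draw one \emph{primitive edge} $E_s$ between the two vertices exchanged by $t_s$.
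\item Starting from each vertex in turn, read the word
\[
[\alpha_1,\alpha_1']\cdots[\alpha_g,\alpha_g']\,\delta_1\cdots\delta_r\,E_1\cdots E_P .
\]
At each letter follow the edge with that label, but skip $E_s$ if it does not meet the current vertex. Attach a polygon along the resulting closed path.
\item For each cycle of each $\sigma_j$, attach a polygon along the corresponding circuit of edges labelled $\delta_j$.
\end{enumerate}
\end{algorithm}

Step (1) can be carried out when $N\geq3$. The shortest factorization has length $L\le N-1$, and taking signs in the monodromy relation gives $L\equiv P\pmod 2$. So \eqref{enough} gives $P-L\geq2N-2$. In all cases the $t_s$ generate $S_N$, and $\sigma_1\cdots\sigma_rt_1\cdots t_P=1$.

\subsection{Choosing the veins}
Fix a base point in $C$ that is neither an end nor a root, and number its fibre $1,\dots,N$. A \emph{cut system} consists of standard handle loops $\alpha_i,\alpha_i'$, loops $\delta_j$ around the ends $e_j$, and one arc, or \emph{vein}, to each root. They meet only at the base point, and are arranged as in the word of Step (3). The monodromy of a vein is that of a loop encircling it.

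We use a theorem of Kluitmann \cite{Kl}, which extends the theorem of Clebsch and Hurwitz. Consider two lists of transpositions that have the same length and the same product, and that each generate $S_n$. Then the lists are related by the braid moves $(t,t')\mapsto(t',t'tt')$ and their inverses. These moves are realized by changing the veins.

\begin{lemma}\label{normal}
There is a cut system in which the handle loops have trivial monodromy, $\delta_j$ has monodromy $\sigma_j$, and the veins have monodromies $t_1,\dots,t_P$.
\end{lemma}

\begin{proof}
We may assume that $N\geq2$. Start with any cut system. We change it by homeomorphisms of $C$ that drag roots along paths avoiding the ends and the base point.

First we make the vein monodromies generate $S_N$, without changing the monodromies of the loops. This is automatic for $N=2$. Let $N\geq3$, and view the vein monodromies as the edges of a graph on $\{1,\dots,N\}$. Suppose that this graph is disconnected. By \eqref{enough}, some component has $n\geq2$ vertices and more than $3(n-1)$ edges. Bring these transpositions together by braid moves. By Kluitmann's theorem we can replace them with a shortest factorization of their product, then a doubled spanning tree, then at least one further pair $(t,t)$.

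Enclose the two roots of this pair in a disc. Its boundary has trivial monodromy. So dragging the disc along a loop conjugates the pair by the monodromy of that loop, and changes nothing else. The other monodromies still generate the whole monodromy group, which is $S_N$ by Theorem~\ref{main}(a). Hence we can make the pair join two components of the graph. Repeating this makes the graph connected.

Once the vein monodromies generate $S_N$, Kluitmann's theorem lets us give the first vein any transposition we like. Drag its root along a closed path that crosses one handle loop once and crosses no other loop of the system. This multiplies the monodromy of that loop by a conjugate of the chosen transposition. The conjugating element is a word in the loop monodromies, so we can multiply by an arbitrary transposition. Similarly, dragging the root around $e_j$ conjugates the monodromy of $\delta_j$ by an arbitrary transposition. Neither operation affects the other loops.

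After each operation, we restore generation by the veins as above. In finitely many steps all loops have the required monodromies. The vein monodromies then have product $(\sigma_1\cdots\sigma_r)^{-1}$, and Kluitmann's theorem turns them into $t_1,\dots,t_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Take the cut system of Lemma~\ref{normal}. Its complement consists of $r$ discs, each containing one end, and one disc containing no branch value. Their preimages are one disc for each cycle of each $\sigma_j$, and $N$ further discs.

The preimage of the $s$th vein consists of an arc through the ramification point, joining the vertices exchanged by $t_s$, and $N-2$ arcs with a free end. Erase the arcs with a free end; the faces remain open discs. What is left is the graph of Step (2). Lifting the boundaries of the discs gives the attaching maps of Steps (3) and (4). The primitive edges connect all the vertices because the $t_s$ generate $S_N$.
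\end{proof}

In particular, if $R$ points lie over the ends, then $\MC_p(C)$ has genus
\[
1+\tfrac12\bigl(N(2g-2+r)+P-R\bigr).
\]

\section{Combinatorics of marked cycle curves}\label{S:count}

\subsection{Number of primitive edges}
We keep $m\geq3$ and $p\geq2$. Let $[B:C]$ be the degree of $B\to C$, and put
\[
d=\frac{D}{[B:C]},\qquad d_q=\frac{D_q}{[B:C]},\qquad H(k)=\frac1{[B:C]}\sum_{u}\nm{\lambda_u},
\]
where $u$ runs over the free $k$-cycles.

\begin{proposition}\label{count}
The number of primitive roots of period $p$ in $C$ is
\[
P=H(p)-\sum_{k\mid p,\ 1<k<p}\vp(p/k)H(k)-3\vp(p)d+3d_p .
\]
\end{proposition}

\begin{proof}
The product of $\lambda_w-1$ over the free $p$-cycles $w$ is a function on $C$. By Lemma~\ref{repel}, it has $H(p)$ zeros away from the ends. By Lemma~\ref{local}, each primitive root is a simple zero.

The other zeros occur where a $p$-cycle $w$ collides with a $k$-cycle $u$ whose multiplier is a primitive $n$th root of unity $\zeta$, with $n=p/k\geq2$. There the residue sum $1/(\lambda_u^n-1)+n/(\lambda_w-1)$ is holomorphic. So $\lambda_w-1$ and $\lambda_u-\zeta$ vanish to the same order. For $k\geq2$ these zeros number $\vp(n)H(k)$, by Lemma~\ref{repel}. For $k=1$ they number $3\vp(p)d-3d_p$, by \eqref{fixedsat}.
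\end{proof}

\begin{lemma}\label{many}
If $N\geq3$, then $P\geq3N-4$.
\end{lemma}

\begin{proof}
The function $b^3$ on $C$ has degree $3d$. The cube roots of unity act freely on $\cP_m$, so its zeros have order divisible by $3$. Hence $d\geq1$.

Since $N\geq3$, either $p=4\neq m$ or $p\geq5$. In the first case, $\nu_q(4)-\nu_q(2)\le1$ for all $q$. So Lemma~\ref{degsum} gives $H(4)-H(2)\geq11d$, and $P\geq5d\geq5=3N-4$.

Let $p\geq5$. Lemmas~\ref{repel} and \ref{degsum} give $H(p)\geq dpN$ and $H(k)\le\frac52h_kd$. So it suffices to check that
\[
(p-3)N+3\geq\frac52\sum_{k\mid p,\ 1<k<p}\vp(p/k)h_k+3\vp(p).
\]
For $p=5$ the left side is at least $13$ and the right side is $12$. For $p=6$ the left side is at least $27$ and the right side is $37/2$. For $p\geq7$ we have $2h_p\geq\frac78\,2^p$, so the left side is at least $2^{p-1}-p+6$. Also $2\vp(p/k)h_k\le2^{p/k+k-2}\le2^{p/2}$. So the right side is at most $\frac54(\frac p2-1)2^{p/2}+3(p-1)$, which is smaller.
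\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
We first show that, summing over the components of $\mathcal F_m$,
\begin{equation}\label{total}
\sum_Cd=\frac{h_m}3,\qquad\sum_Cd_q=\frac{\vp(q)\nu_q(m)}3 .
\end{equation}
The equation $f^j(\infty)=\infty$ is $W_j(b,\gamma)=0$, where
\[
W_0=0,\qquad W_1=1,\qquad W_{j+1}=W_{j-1}^4+2bW_{j-1}^2W_j+\gamma W_j^2 .
\]
The polynomial $W_j$ is monic in $\gamma$, of degree $2^{j-1}-1$. It is squarefree: modulo $2$ we have $\partial_\gamma W_{j+1}=W_j^2$, and consecutive terms are coprime. So $\cP_m$ has $h_m$ branches $\gamma(b)$ at $b=\infty$.

Now pass to the coordinate $t$ of Lemma~\ref{ends}. The rescaled $W_j$ is monic in $\hat\gamma$, with coefficients in $\Z[\e]$. At $\e=0$ it equals
\[
U_j\prod_{0<i<j}U_i^{2^{j-1-i}},\qquad\text{where } U_0=0,\quad U_1=1,\quad U_{i+1}=\hat\gamma U_i+U_{i-1}.
\]
The Chebyshev polynomial $U_i$ has $i-1$ simple roots, namely the values for which the order of $M$ divides $i$. So $\vp(q)$ values give order exactly $q$, and each is a root of the product above with multiplicity $\tilde\nu_q(j)$. By M\"obius inversion, $\cP_m$ has $\vp(q)\nu_q(m)$ branches of type $q$. As $\cP_m\to\mathcal F_m$ has degree $3$, this proves \eqref{total}.

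By Lemmas~\ref{repel} and \ref{degsum} and by \eqref{total}, we have $\sum_CH(k)=\Hyp_m(k)$ for $k\neq m$. For $k=m$ we must subtract the zeros on $\mathcal F_m$ of $f^i(\infty)$, $0<i<m$. These are simple, by the transversality of periodic curves \cite[\S2.1]{KR}, so there are $\Bit(m)$ of them. Summing Proposition~\ref{count} over $C$ gives the formula.
\end{proof}

\subsection{Small periods}
The formula gives the following values of $\Prim_m(p)$.
\[
\begin{array}{c|rrrrrr}
 & p=2 & p=3 & p=4 & p=5 & p=6 & p=7\\\hline
m=3 & 0 & 0 & 5 & 21 & 45 & 120\\
m=4 & 0 & 3 & 6 & 43 & 87 & 245\\
m=5 & 0 & 7 & 29 & 92 & 220 & 619
\end{array}
\]
The zero entries are exactly those with $N=1$, as Proposition~\ref{graph} requires.

\end{document}
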